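\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\imp}{\rightarrow}
\newcommand{\diam}{\Diamond}
\newcommand{\lab}{\mathbf{LSEqK}^{*}}
\newcommand{\ins}{\mathbf{INSK}^{*}}

\begin{document}

\title[Simplifying cut-elimination for indexed nested sequents]
{Simplifying syntactic cut-elimination\\ for indexed nested sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cut-elimination, indexed nested sequents, labelled sequents,
Geach logics, intermediate logics}

\begin{abstract}
Indexed nested sequents provide cutfree calculi for all extensions of the
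modal logic~K by Geach axioms. Syntactic cut-elimination for these calculi
was proved by Ramanayake, by way of labelled tree sequents with equality, and
later by Marin and Stra\ss burger, by way of a modified calculus. We give a
shorter syntactic proof of Ramanayake's theorem. We define a preorder on
sequents and show by one induction that derivability is upward closed. This
replaces the lemmata on renaming, substitution, weakening, invertibility and
contraction. A cut is then removed by traversing just one of its premises.
The argument needs no height bounds and no auxiliary calculus, and it treats
the labelled and the nested calculi together. With small changes it also
covers the calculi for intermediate logics.
\end{abstract}

\maketitle

\section{Introduction}

A proof calculus is most useful for studying a logic when its derivations
mention only subformulae of what they derive. Since Gentzen~\cite{Gen35}, the
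usual way to obtain such a calculus has been to simulate a Hilbert calculus
using the cut rule, and then to show that cuts can be removed. For modal
logics this often calls for sequents with more structure than Gentzen's.
\emph{Nested sequents}~\cite{Kas94,Bru09}, which are trees of ordinary
sequents, suffice for many logics. The following family has motivated a
further step.

\begin{defi}[Geach logic]
For finite $S\subset\mathbb{N}^{4}$, the \emph{Geach logic} $K_{S}$ is the
least normal modal logic that contains, for each $(h,i,j,k)\in S$, the formula
\[
G(h,i,j,k):=\diam^{h}\Box^{i}p\imp\Box^{j}\diam^{k}p .
\]
\end{defi}

On Kripke frames these axioms say that certain diverging paths meet again,
which a tree cannot depict. Fitting~\cite{Fit15} therefore allowed several
nodes of a nested sequent to stand for one world.

\begin{defi}[indexed nested sequent]
An \emph{indexed nested sequent} (INS) is a finite rooted tree in which every
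node carries a sequent $X\vdash Y$ of formula multisets and a natural number,
its \emph{index}. Different nodes may carry the same index.
\end{defi}

Fitting proved semantically that his cutfree calculi are complete, for axioms
with $i+k>0$. Ramanayake~\cite{Ram18} covered all Geach axioms and gave the
first \emph{syntactic} proof, that is, a procedure which rewrites a derivation
until no cut remains. He identified INS with the labelled sequents called
\emph{labelled tree sequents with equality} (LTSE), and adapted Negri's
proof~\cite{Neg05} so that it stays within this class. The proof rests on
seven lemmata: two on extensions of trees, and height-preserving forms of
renaming, substitution, weakening, invertibility and contraction. Marin and
Stra\ss burger~\cite{MS17} instead extended the standard cut-elimination
procedure for nested sequents, passing through a second calculus whose initial
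sequents and $\diam$-rule reach across nodes of equal index. More recent
uniform proofs for nested sequents~\cite{Lyo25,LO26} address Horn frame
conditions and seriality, which leaves out axioms such as $G(1,1,1,1)$.

Here we prove Ramanayake's theorem from a single lemma about derivations. The
idea is to treat a sequent~$t$ as if it were a model. We say that $t$
\emph{supports} a formula at a node if, up to equality of nodes, the formula
is either present there or has already been decomposed there. We write
$s\leq t$ if the nodes of~$s$ can be mapped to nodes of~$t$ so that everything
in~$s$ is supported. The \emph{transfer lemma} (Lem.~\ref{lem-transfer}) says:
\begin{quote}
If $s$ is derivable and $s\leq t$, then $t$ is derivable.
\end{quote}
Its proof has the shape of a soundness proof.

The saving over the earlier proofs has three sources. First, the map on nodes
need not respect the trees. The new derivation is grown upwards from~$t$, and
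so consists of trees automatically. Second, decomposed formulae count as
supported. Hence inversion and contraction are instances of the lemma, and
neither has to be proved before the other. Third, no induction on derivations
is ever applied to a derivation that has been transformed in the course of
that induction. Hence heights play no role, we may freely insert the rules
that copy formulae and edges between equal nodes, and no second calculus is
needed to absorb those rules.

Several ingredients are borrowed. Reading nodes of equal index as one node is
Fitting's idea~\cite{Fit15}, matching rules up to this identification appears
in~\cite{MS17}, and the dictionary between INS and LTSE is from~\cite{Ram18}.
The clauses for decomposed formulae are modelled on Hintikka's saturation
conditions~\cite{Hin55}, and without them $\leq$ would be a form of
subsumption~\cite{Rob65}. Inverting one premise of a cut and tracing the
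cut-formula through the other is the method of Sch\"utte and Tait
(see~\cite{Tai68,Bus98}). Our contribution is to combine these in one preorder
that does all the structural work.

The proof of cut-elimination is Sec.~\ref{sec-cut}, and it uses no outside
result. The later sections draw the consequences obtained in~\cite{Ram18}.

\section{Preliminaries}

Formulae are built from propositional variables and $\bot$ using
$\land,\lor,\imp,\Box,\diam$. We abbreviate $A\imp\bot$ by $\lnot A$, and
$\lnot\bot$ by~$\top$. A finite set $S\subset\mathbb{N}^{4}$ is fixed
throughout.

\subsection*{Notation}

We write $\T A$ for an occurrence of~$A$ to the left of~$\vdash$, and $\F A$
for an occurrence to the right. These \emph{signed formulae} are denoted
by~$\varphi$, and $\bar\varphi$ is $\varphi$ with the opposite sign. Compound
signed formulae fall into the four types of Smullyan and
Fitting~\cite{Smu68,Fit83}.
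\[
\begin{array}{c|cc}
\alpha&\alpha_{1}&\alpha_{2}\\\hline
\T(A\land B)&\T A&\T B\\
\F(A\lor B)&\F A&\F B\\
\F(A\imp B)&\T A&\F B
\end{array}
\quad
\begin{array}{c|cc}
\beta&\beta_{1}&\beta_{2}\\\hline
\F(A\land B)&\F A&\F B\\
\T(A\lor B)&\T A&\T B\\
\T(A\imp B)&\F A&\T B
\end{array}
\quad
\begin{array}{c|c}
\nu&\nu_{0}\\\hline
\T\Box A&\T A\\
\F\diam A&\F A
\end{array}
\quad
\begin{array}{c|c}
\pi&\pi_{0}\\\hline
\F\Box A&\F A\\
\T\diam A&\T A
\end{array}
\]
Thus $\bar\alpha$ has type~$\beta$, with components
$\bar\alpha_{1},\bar\alpha_{2}$, and $\bar\nu$ has type~$\pi$, with
component~$\bar\nu_{0}$.

\subsection{Labelled tree sequents with equality}

A \emph{term} is a relation term $Rxy$, an equality term $x=y$, or a labelled
signed formula $x:\varphi$, where $x,y$ are state variables. We regard $x=y$
and $y=x$ as the same term. With signs available, a labelled sequent
$\mathcal{R},\mathcal{E},X\vdash Y$ (relation terms~$\mathcal{R}$, equality
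terms~$\mathcal{E}$, labelled formulae $X,Y$) is simply a finite multiset of
terms. A comma denotes multiset union.

\begin{defi}[LTSE]
An \emph{LTSE} is a labelled sequent whose relation terms, ignoring
repetitions, are the edges of a rooted tree that contains all its variables.
The vertices of this tree are its \emph{nodes}. If there is no relation term
then there is one node, which we retain even if no term mentions it.
\end{defi}

We write $\RR^{n}xy$ for the relation terms along a path of length~$n$
from~$x$ to~$y$. For $n=0$ there are no such terms and $y$ is~$x$.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{rule}&\text{active terms of the conclusion}&
  \text{terms added in the premise(s)}\\\hline
(\text{init})& x:\T p,\ x:\F p&\text{no premise}\\
(\text{init-}\bot)& x:\T\bot&\text{no premise}\\
(\alpha)&\underline{x:\alpha}& x:\alpha_{1},\ x:\alpha_{2}\\
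(\beta)&\underline{x:\beta}& x:\beta_{1}\quad\big|\quad x:\beta_{2}\\
(\pi)&\underline{x:\pi}& Rxv,\ v:\pi_{0}\\
(\nu)& x:\nu,\ Rxy& y:\nu_{0}\\
(\text{rep})& x:\varphi,\ x=y& y:\varphi\\
(\text{sc})& Rxy,\ x=u& Ruv,\ y=v\\
(\text{eq-ref})&\text{none}& x=x\\
(\text{eq-trans})& x=y,\ y=z& x=z\\
L(h,i,j,k)&\RR^{h}xy,\ \RR^{j}xz&\RR^{i}yu,\ \RR^{k}zv,\ u=v
\end{array}
\]
\caption{The calculus $\lab$, with one Geach rule $L(h,i,j,k)$ for each
element of~$S$. The \emph{new} nodes are $v$ in $(\pi)$ and (sc), and the
nodes after the starting points on the two paths added by a Geach rule.}
\label{fig-rules}
\end{figure}

Fig.~\ref{fig-rules} presents the calculus $\lab$ of~\cite{Ram18}, read from
conclusion to premises. The conclusion must contain the active terms. A
premise is obtained from it by deleting the underlined term, if there is one,
and adding the terms in the last column. Only $(\beta)$ has two premises. New
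nodes are pairwise distinct and are not nodes of the conclusion, while all
other variables are nodes of the conclusion. In the names of~\cite{Ram18},
$(\alpha)$ and $(\beta)$ are the six propositional rules, $(\pi)$ is
($\Box$r) and ($\diam$l), $(\nu)$ is ($\Box$l) and ($\diam$r), and (sc) is
(ls-sc).

Read in this direction, a rule alters the tree only by attaching paths of new
nodes. So \emph{if the conclusion is an LTSE, then so is every premise}. The
derivations of LTSE by these rules are therefore exactly the
\emph{LTSE-derivations} of~\cite{Ram18}, those in which every sequent is an
LTSE.

\subsection{Indexed nested sequents}\label{sec-ins}

Name the nodes of an INS, write $Rxy$ for each edge, label each formula by its
node, and write $x=y$ whenever $x$ and~$y$ have the same index. The INS is
then an LTSE whose equality terms form an equivalence relation. We always view
INS in this way.

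The INS calculus $\ins$ of~\cite{Ram18}, which extends that of~\cite{Fit15},
is also described by Fig.~\ref{fig-rules}, with two changes. The equality
terms of every premise are closed under reflexivity and transitivity, so
(eq-ref) and (eq-trans) are dropped. The rule (rep), there called (fc),
requires $x$ and~$y$ to be distinct nodes. In particular, the Geach rule with
$i=k=0$ identifies two indices throughout the sequent.

From now on a \emph{sequent} is an LTSE or an INS, and \emph{derivable} means
derivable without cut in $\lab$ or $\ins$ respectively.

\begin{rem}
As in the labelled calculus, we allow $x$ and~$u$ in (sc) to be the same node.
It then does not matter whether the two active paths of a Geach rule may
overlap, and our proofs apply to both readings. If one requires distinct nodes
in (sc), then overlap must be allowed. Otherwise the theorem $\Box\diam\top$
of $K+G(1,1,1,1)$ has no INS derivation, since no rule applies after~$(\pi)$.
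Our proofs cover this variant too: in step (M2) below, use an existing child
whenever there is a suitable one.
\end{rem}

\section{Syntactic cut-elimination for LTSE and INS}\label{sec-cut}

For a sequent~$t$, let $\sim_{t}$ be the equivalence relation on its nodes
generated by its equality terms. We omit the subscript when it is clear.

\begin{defi}[support]\label{def-support}
For terms~$\tau$ over the nodes of~$t$, we define $t\Vdash\tau$ ($t$
\emph{supports}~$\tau$) as follows.
\begin{itemize}
\item $t\Vdash x=y$ iff $x\sim y$.
\item $t\Vdash Rxy$ iff $Rx'y'\in t$ for some $x'\sim x$ and $y'\sim y$.
\item $t\Vdash x:\varphi$ iff one of the following holds:
\begin{enumerate}
\item[(a)] $x':\varphi\in t$ for some $x'\sim x$;
\item[(b)] $\varphi=\alpha$, and $t$ supports both $x:\alpha_{1}$ and
$x:\alpha_{2}$; or\\
$\varphi=\beta$, and $t$ supports $x:\beta_{1}$ or $x:\beta_{2}$; or\\
$\varphi=\pi$, and $t$ supports $Rxy$ and $y:\pi_{0}$ for some node~$y$.
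\end{enumerate}
\end{itemize}
We write $s\leq t$ if there is a map~$\sigma$ from the nodes of~$s$ to the
nodes of~$t$ such that $t\Vdash\sigma\tau$ for every $\tau\in s$.
\end{defi}

It is immediate from the clauses that support is \emph{invariant}: it is
unaffected when a node in a term is replaced by an equivalent one.

\begin{lem}[persistence]\label{lem-pers}
Suppose that $t'$ contains~$t$, or is a premise of a rule instance with
conclusion~$t$. Then $t\Vdash\tau$ implies $t'\Vdash\tau$.
\end{lem}
\begin{proof}
No node, relation term or equality term is lost in passing to~$t'$. This
leaves the terms $x:\varphi$, for which we use induction on~$\varphi$.
Clause~(b) carries over by the induction hypothesis. Clause~(a) carries over
unless the rule deletes the witness $x':\varphi$, and then the terms added in
its place give~(b).
\end{proof}

\begin{exa}
With $\sigma$ the identity we have $s\leq(s,\tau)$ and
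$(s,\tau,\tau)\leq(s,\tau)$, and $s\leq s'$ whenever $s'$ is a premise of a
rule with conclusion~$s$. So the next lemma includes weakening, contraction
and inversion. Sending every node to~$x$ shows that
$(Rxy,\,Ryz,\,z:\varphi)\leq(Rxy,\,x=y,\,x:\varphi)$, although this is not a
map of trees.
\end{exa}

\begin{lem}[transfer]\label{lem-transfer}
If $s\leq t$, then a derivation of~$s$ can be transformed into a derivation
of~$t$. Each of $s$ and~$t$ may be an LTSE or an INS.
\end{lem}
\begin{proof}
We use induction on the derivation of~$s$, for all $t$ and~$\sigma$ at once.
Let $r$ be its last rule. We apply rules backwards to~$t$ until each sequent
reached is either initial or $\geq$ some premise of~$r$. The induction
hypothesis then completes the derivation.

By Lem.~\ref{lem-pers}, every sequent reached still supports the terms
of~$\sigma s$, and we continue to call it~$t$. So it suffices to extend
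$\sigma$ to the new nodes of one premise of~$r$, and to obtain support for the
images of the terms \emph{added} in that premise. (Closing the equalities of
an INS premise is harmless, as $\sim_{t}$ is an equivalence relation.) Two
backward steps are always available.
\begin{enumerate}
\item[(M1)] If $x:\varphi\in t$ and $x\sim y$, we can arrange that
$y:\varphi\in t$. If the nodes are distinct, use (rep).
\item[(M2)] If $t\Vdash Rxy$, we can give $x$ a new child $v\sim y$. Use (sc)
on a term $Rx'y'\in t$ with $x'\sim x$ and $y'\sim y$.
\end{enumerate}
In $\lab$, the equality term that such a step needs is first produced by
(eq-ref) and (eq-trans). In the following cases the variables of~$r$ are named
as in Fig.~\ref{fig-rules}.

\smallskip
\emph{Case 1: $r$ is} (rep), (sc), (eq-ref) \emph{or} (eq-trans). For (sc) put
$\sigma v:=\sigma y$. The images of the added terms are already supported, by
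invariance and because $\sim$ is an equivalence relation.

\smallskip
\emph{Case 2: $r$ is $(\alpha)$, $(\beta)$ or $(\pi)$}, with active term
$x:\varphi$. If $t\Vdash\sigma x:\varphi$ holds by~(a), apply $r$ backwards to
the witness. In each resulting premise it holds by~(b), so we may assume~(b).
But (b) says exactly that the images of the terms added in one premise of~$r$
are supported. For $(\pi)$, take $\sigma v$ to be the node that (b) provides.

\smallskip
\emph{Case 3: $r$ is} (init), (init-$\bot$) \emph{or $(\nu)$.} The images of
the active formulae can be supported only by~(a), so (M1) places them at any
chosen node equivalent to~$\sigma x$. For the first two rules choose
$\sigma x$ itself, and $t$ becomes initial. For $(\nu)$ there is a term
$Rx'y'\in t$ with $x'\sim\sigma x$ and $y'\sim\sigma y$. Place $\nu$ at~$x'$
and apply $(\nu)$ backwards. This adds $y':\nu_{0}$, so $\sigma y:\nu_{0}$ is
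supported.

\smallskip
\emph{Case 4: $r$ is $L(h,i,j,k)$.} The images of the active paths are two
chains of supported relation terms starting at~$\sigma x$. Follow each chain
using (M2) and invariance. This grows two paths from~$\sigma x$, of lengths
$h$ and~$j$, that end in nodes $y'\sim\sigma y$ and $z'\sim\sigma z$. Apply
$r$ backwards to these paths, adding $\RR^{i}y'u'$, $\RR^{k}z'v'$ and $u'=v'$.
Let $\sigma$ send each new node in the premise of~$r$ to its counterpart on
these added paths. The images of $\RR^{i}yu$, $\RR^{k}zv$ and $u=v$ differ
from the terms just added only in having $\sigma y,\sigma z$ for $y',z'$. By
invariance they are supported.
\end{proof}

The cut rule of~\cite{Ram18} is the following, where both premises have the
same tree.
\[
\frac{\mathcal{R},\mathcal{E}_{1},X\vdash Y,x:A\qquad\quad
      \mathcal{R},\mathcal{E}_{2},x:A,U\vdash V}
     {\mathcal{R},\mathcal{E}_{1},\mathcal{E}_{2},X,U\vdash Y,V}\ \text{cut}
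\]
For INS, the equality terms of the conclusion are closed as usual.

\begin{thm}\label{thm-cut}
Cut is eliminable in $\lab$ and in $\ins$. That is, from LTSE-derivations
(respectively, INS derivations) of its premises we can construct one of its
conclusion.
\end{thm}
\begin{proof}
Let $t$ be the conclusion. By Lem.~\ref{lem-transfer} the premises can be
weakened to $(t,\,x:\F A)$ and $(t,\,x:\T A)$. So it suffices to prove, for
every sequent~$t$ and node~$x$ of~$t$:
\[
\text{if $(t,\,x:\varphi)$ and $(t,\,x:\bar\varphi)$ are derivable, then so
is~$t$.}
\]
We use induction on the size of~$\varphi$, and call an appeal to this
induction hypothesis a \emph{smaller cut}. Every instance of~$\leq$ below is
witnessed by the identity on nodes. Exchanging $\varphi$ and~$\bar\varphi$ if
necessary, we may assume that $\varphi$ is some $\alpha$, $\nu$, $\T p$
or~$\F\bot$.

Suppose that $\varphi=\alpha$. By clause~(b),
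\begin{align*}
(t,\,x:\alpha)&\leq(t,\,x:\alpha_{1},\,x:\alpha_{2}),\\
(t,\,x:\bar\alpha)&\leq(t,\,x:\alpha_{1},\,x:\bar\alpha_{2}),\\
(t,\,x:\bar\alpha)&\leq(t,\,x:\bar\alpha_{1}).
\end{align*}
The sequents on the right are derivable by Lem.~\ref{lem-transfer}. Smaller
cuts on $\alpha_{2}$ and then on~$\alpha_{1}$ give~$t$.

Otherwise $\varphi$ is $\nu$, $\T p$ or $\F\bot$. We erase it, with all its
copies, from the derivation of $(t,\,x:\varphi)$. The result is the case $s=t$
and $\Phi=\{x:\varphi\}$ of the following.

\smallskip\noindent
\textbf{Claim.} \emph{Let $s$ be a sequent that has all the nodes of~$t$ and
supports all the terms of~$t$. Let $\Phi$ be a multiset of terms $y:\varphi$
with $y\sim_{s}x$. If $(s,\Phi)$ is derivable, then so is~$s$.}

\smallskip\noindent
We use induction on the derivation of $(s,\Phi)$, with last rule~$r$. Only
(rep), (init) and $(\nu)$ can have an occurrence from~$\Phi$ among their
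active terms, so there are four cases.
\begin{enumerate}
\item[(i)] \emph{No occurrence from~$\Phi$ is active.} The premises, if any,
are $(s_{m},\Phi)$, where the $s_{m}$ are the premises of an instance of~$r$
with conclusion~$s$. By Lem.~\ref{lem-pers} the induction hypothesis applies
and yields each~$s_{m}$. Now apply~$r$.

\item[(ii)] \emph{$r$ is} (rep) \emph{on a member of~$\Phi$.} The premise is
$(s,\Phi')$ with $\Phi'$ again of the permitted form. The induction hypothesis
yields~$s$.

\item[(iii)] \emph{$r$ is} (init) \emph{on $y:\T p\in\Phi$ and
$y:\F p\in s$.} Since $y\sim x$, we have $s\Vdash x:\F p$. Thus
$(t,\,x:\bar\varphi)\leq s$, and Lem.~\ref{lem-transfer} yields~$s$.

\item[(iv)] \emph{$r$ is $(\nu)$ on $y:\nu\in\Phi$ and $Ryz\in s$.} The
induction hypothesis yields $(s,\,z:\nu_{0})$. Since $y\sim x$, the sequent
$(s,\,z:\bar\nu_{0})$ supports $Rxz$, and hence supports $x:\bar\nu$ by~(b).
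Thus $(t,\,x:\bar\nu)\leq(s,\,z:\bar\nu_{0})$, and Lem.~\ref{lem-transfer}
yields $(s,\,z:\bar\nu_{0})$. A smaller cut on~$\nu_{0}$ gives~$s$.\qedhere
\end{enumerate}
\end{proof}

Each step above is an effective operation on derivations. A derivation with
several cuts is made cutfree by repeatedly removing a topmost one.

\section{Geach logics: soundness and completeness}

For soundness only, we use the theorem of Lemmon and Scott~\cite{LS77} (see
also~\cite{BRV01}). It states that $K_{S}$ is the set of formulae valid on all
\emph{$S$-frames}. These are the Kripke frames $(W,R)$ such that, for each
$(h,i,j,k)\in S$, whenever $xR^{h}y$ and $xR^{j}z$ there is a~$w$ with
$yR^{i}w$ and $zR^{k}w$.

\begin{thm}\label{thm-sc}
In each of $\lab$ and $\ins$, the sequent $\vdash x:A$ is derivable iff
$A\in K_{S}$.
\end{thm}
\begin{proof}
\emph{Soundness.} Call a sequent \emph{satisfiable} if its nodes can be mapped
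into a model on an $S$-frame so that all its terms hold, reading $\T$ as true
and $\F$ as false. No initial sequent is satisfiable. If the conclusion of any
other rule is satisfiable, then so is some premise. Indeed, $(\pi)$ sends its
new node to a witnessing successor, (sc) sends it to the value of~$y$, a Geach
rule uses the frame condition, and the remaining rules keep the same map. So
if $x:\F A$ is derivable then it is not satisfiable, and $A\in K_{S}$.

\emph{Completeness.} A sequent containing both $x:\varphi$ and $x:\bar\varphi$
is derivable, by induction on~$\varphi$. Either it is initial, or backward
applications of $(\alpha)$ and $(\beta)$, or of $(\pi)$ and then $(\nu)$,
leave a smaller such pair in every premise. It follows that a sequent is
derivable whenever the signed formulae at one node are truth-functionally
inconsistent. For after $(\alpha)$ and $(\beta)$ have been exhausted at that
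node, each branch contains $\T\bot$ or such a pair. In particular all
instances of tautologies are derivable.

Next consider the axioms $\Box(A\imp B)\imp(\Box A\imp\Box B)$,
$\diam A\imp\lnot\Box\lnot A$ and $\lnot\Box\lnot A\imp\diam A$. Exhaust
$(\alpha)$ and $(\beta)$ at the root. On the branch without $\T\bot$, apply
$(\pi)$, and then apply $(\nu)$ to each $\nu$-formula at the root. The new
node carries, respectively, the inconsistent set
$\{\T(A\imp B),\T A,\F B\}$, $\{\T A,\T\lnot A\}$ or $\{\F\lnot A,\F A\}$.

For an instance of a Geach axiom, $(\alpha)$ and $h+j$ applications of $(\pi)$
lead to
\[
\RR^{h}xy,\quad\RR^{j}xz,\quad y:\T\Box^{i}A,\quad z:\F\diam^{k}A .
\]
The Geach rule and $i+k$ applications of $(\nu)$ provide $u=v$, $u:\T A$ and
$v:\F A$. Then (M1) brings $\T A$ and $\F A$ to the same node.

Finally we simulate the two Hilbert rules. For necessitation, the map
$x\mapsto v$ shows that $(x:\F A)\leq(Rxv,\,v:\F A)$, so use
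Lem.~\ref{lem-transfer} and~$(\pi)$. For \emph{modus ponens}, we have
$(x:\F(A\imp B))\leq(x:\T A,\,x:\F B)$, so use Lem.~\ref{lem-transfer} and
then Thm.~\ref{thm-cut} with $x:\F A$.
\end{proof}

\section{Maps between the labelled and the nested calculi}

For an LTSE~$s$, let $s^{\sharp}$ be the INS obtained by discarding repeated
relation terms and replacing the equality terms by~$\sim_{s}$. This is the
LTSE-to-INS map of~\cite{Ram18}. By Sec.~\ref{sec-ins} it matches the two
calculi rule for rule. More precisely, identify LTSE with the same image, so
that (eq-ref) and (eq-trans) disappear. The INS derivations are then exactly
the LTSE-derivations in which (rep) always involves two distinct nodes. The
other instances of (rep) are contractions, and the transfer lemma disposes of
them.

\begin{cor}
An LTSE-derivation of~$s$ can be transformed into an INS derivation
of~$s^{\sharp}$, and conversely.
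\end{cor}
\begin{proof}
The identity witnesses $s\leq s^{\sharp}$ and $s^{\sharp}\leq s$. Apply
Lem.~\ref{lem-transfer}.
\end{proof}

\section{Intermediate logics}

Building on Dyckhoff and Negri~\cite{DN12}, Ramanayake~\cite{Ram18} also gives
calculi for the intermediate logics determined by Geach conditions on
preordered frames. In our notation they are as follows. Drop the modalities,
and use the types $\alpha$ and~$\beta$ only for $\land$ and~$\lor$. Let $S$
contain $(0,1,0,0)$ and $(0,1,2,0)$, whose rules express reflexivity and
transitivity. Replace (init), $(\pi)$ and $(\nu)$ in Fig.~\ref{fig-rules} by
the rules below, where $v$ is new.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
(\text{init}')& x:\T p,\ Rxy,\ y:\F p&\text{no premise}\\
({\imp}\text{r})&\underline{x:\F(A\imp B)}& Rxv,\ v:\T A,\ v:\F B\\
({\imp}\text{l})& x:\T(A\imp B),\ Rxy& y:\F A\quad\big|\quad y:\T B
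\end{array}
\]
The INS calculus is obtained as in Sec.~\ref{sec-ins}. The rule (init) remains
derivable, using reflexivity and (rep).

\begin{thm}
Cut is eliminable in these LTSE and INS calculi.
\end{thm}
\begin{proof}
In Def.~\ref{def-support}, replace the $\pi$-case of~(b) by the following:
$\varphi=\F(A\imp B)$, and $t$ supports $Rxy$, $y:\T A$ and $y:\F B$ for some
node~$y$. Also add the clause
\begin{enumerate}
\item[(c)] $\varphi=\F p$, and a nonempty chain of supported relation terms
leads from~$x$ to some~$z$ with $z:\F p\in t$.
\end{enumerate}
Support is still invariant. Lem.~\ref{lem-pers} still holds, since no rule
deletes~$\F p$.

In Lem.~\ref{lem-transfer}, the rule (${\imp}$r) falls under Case~2. The rule
(${\imp}$l) is treated as $(\nu)$ was in Case~3, each of the two resulting
sequents serving the corresponding premise. For (init$'$), the sequent~$t$
contains terms $x':\T p$ and $z:\F p$, with a nonempty chain of supported
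relation terms from $x'$ to~$z$. If $Rw_{0}w_{1}$ and $Rw_{1}w_{2}$ are
supported, then two uses of (M2) and the transitivity rule make $Rw_{0}w_{2}$
supported. So we may shorten the chain until $t\Vdash Rx'z$. Now (M2) gives
$x'$ a child $v\sim z$, and (M1) places $\F p$ at~$v$. The resulting sequent
is initial.

In Thm.~\ref{thm-cut}, $\T(A\imp B)$ takes the place of~$\nu$, and only the
last two cases of the Claim change. In~(iii) we have $y:\T p\in\Phi$, while
$Ryz$ and $z:\F p$ are in~$s$. So $s\Vdash x:\F p$ by~(c), and we conclude as
before. In~(iv) we have $y:\T(A\imp B)\in\Phi$ and $Ryz\in s$. The induction
hypothesis yields $(s,\,z:\F A)$ and $(s,\,z:\T B)$. Moreover
\[
(s,\,z:\T B)\leq(s,\,z:\T A,\,z:\T B)\qquad\text{and}\qquad
(t,\,x:\bar\varphi)\leq(s,\,z:\T A,\,z:\F B).
\]
Lem.~\ref{lem-transfer} and a smaller cut on~$B$ give $(s,\,z:\T A)$. A
smaller cut on~$A$ then gives~$s$.
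\end{proof}

\section{Conclusion and future work}

The structural properties behind cut-elimination for indexed nested sequents
are all instances of one fact, the upward closure of derivability
under~$\leq$. The particular form of the Geach rules matters only in Case~4 of
the transfer lemma. Elsewhere in Sec.~\ref{sec-cut} we use only that they
preserve trees, delete nothing and do not inspect formulae.

The method does depend on persistence: a premise must support whatever the
rule has deleted. This fails for single-conclusion rules that discard a
formula, so the intuitionistic modal calculi of~\cite{MS17} are not covered.
It would be interesting to find a notion of support that handles them.

\end{document}
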